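\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\NNG}{\mathcal{PC}_{\geq 0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Counting vertices with positive curvature]{A short proof of the sharp bound for the number of positively curved vertices in a planar graph with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua and Su proved that an infinite planar graph with nonnegative combinatorial curvature, unless it is prism-like, has at most $132$ vertices of positive curvature, with equality exactly when it has $12$ disjoint hendecagons. In this paper, we give a short proof of this theorem. It uses one discharging rule, which moves charge only between neighbors. We obtain an extremal graph from a square cupola by a local substitution.
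\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Combinatorial curvature, which goes back to \cite{Nev70,Sto76,Gro87,Ish90}, measures the angle defect at a vertex of a planar graph when all faces are regarded as regular Euclidean polygons. Its sign strongly restricts the global structure of the graph, see e.g. \cite{Hig01,DM07,CC08,Che09,HJL15,Ghi17,HS19}.

Let $G=(V,E,F)$ be a locally finite simple graph, embedded in $\SP^2$ if it is finite and in $\R^2$ otherwise, with vertices $V$, edges $E$ and faces $F$. As in \cite{HS19}, the term \emph{planar graph} is reserved for tessellations, that is, we require the following:
\begin{enumerate}
\item[(i)] Each face is a disk bounded by a finite cycle.
\item[(ii)] Each edge lies on exactly two faces.
\item[(iii)] Two distinct closed faces are disjoint, or meet in one vertex or in one edge.
\end{enumerate}
All vertices and faces have degree at least three, and $D_G$ denotes the supremum of the facial degrees. The \emph{curvature} of a vertex $x$ is
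\[
\Phi(x)=1-\frac{\deg(x)}{2}+\sum_{\sigma\in F:\,x\in\overline{\sigma}}\frac{1}{\deg(\sigma)}.
\]
We write $\NNG$ for the class of planar graphs with $\Phi\geq0$ everywhere, and for $G\in\NNG$ we set
\[
T_G:=\{x\in V:\Phi(x)>0\},\qquad \Phi(G):=\sum_{x\in V}\Phi(x).
\]
By Euler's formula and by the Cohn-Vossen type inequality, \cite[Theorem~1.3]{DM07} or \cite[Theorem~1.6]{CC08}, every $G\in\NNG$ satisfies
\begin{equation}\label{eq:total}
\Phi(G)=2\ \text{ if $G$ is finite},\qquad \Phi(G)\leq1\ \text{ if $G$ is infinite}.
\end{equation}

We recall what is known about the size of $T_G$. If $T_G=V$, then $G$ is finite, as conjectured by Higuchi \cite{Hig01} and proved by DeVos and Mohar \cite{DM07}. Ghidelli \cite{Ghi17} showed that such a graph is a prism or an antiprism, or has at most $208$ vertices. For infinite $G\in\NNG$, the set $T_G$ is finite by \cite{CC08,Che09}. It can be arbitrarily large, since a half-infinite tube of squares may be capped by a single face. An infinite graph $G\in\NNG$ is called \emph{prism-like} if $D_G\geq43$, see \cite{HJL15,HS19} for the structure of these graphs. Hua and Lin asked what happens once they are excluded.

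\begin{problem}[\cite{HL16}]
Determine $K_{\R^2}:=\max\sharp T_G$, where $G$ ranges over the infinite graphs in $\NNG$ that are not prism-like.
\end{problem}

Hua and Su solved this problem. Below, a hendecagon is a face of degree $11$, and faces are called disjoint if they have no common vertex.

\begin{theorem}[\cite{HS19}]\label{thm:main}
We have $K_{\R^2}=132$. An infinite graph $G\in\NNG$ that is not prism-like satisfies $\sharp T_G=132$ if and only if it has $12$ disjoint hendecagons.
\end{theorem}

They also obtained a counterpart for the sphere.

\begin{theorem}[\cite{HS19}]\label{thm:finite}
Among finite graphs $G\in\NNG$ with $D_G<132$, the largest value of $\sharp T_G$ is $264$. It is attained precisely by those with $24$ disjoint hendecagons.
\end{theorem}

In this paper, we give a short proof of both theorems. It relies only on \eqref{eq:total} and the elementary list of vertex patterns in Table~\ref{tab:patterns}.

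For the upper bounds we keep the framework of \cite{HS19}: curvature is moved from the \emph{good} vertices, where $\Phi\geq\frac1{132}$, to the \emph{bad} ones, where $0<\Phi<\frac1{132}$. In \cite{HS19} the donors are selected configuration by configuration, in nine cases and many subcases. They need not be adjacent to the recipients, and one has to make sure that no donor is used twice. We replace all these choices by one rule:
\begin{quote}
\emph{A good vertex divides its surplus equally among its bad neighbors.}
\end{quote}
Under this rule no vertex can be overdrawn. To see that the bad vertices receive enough on average, we inspect one face of odd degree at a time, namely of degree $3$, $5$, $7$ or $13$.

The reason for looking at odd faces is classical: two kinds of faces cannot alternate around them, as in the enumeration of the Archimedean tilings \cite[Section~2.1]{GS87}. Several of the local observations we use also occur inside the case analysis of \cite{HS19}. These are the curvature available on a triangle next to a large face, the parity of $13$ and of $7$, and the restriction on the neighbors of a pentagon, see Step~1 and Subcases 2.2.3 and 3.3.1 there. Our contribution is the rule, together with a grouping of the vertices for which these few observations suffice. Faces of degree $5$, $7$ and $13$ are also among those on which Ghidelli \cite{Ghi17} collects charge. He remarks that his argument would be much shorter for the bound $264$ in place of $208$, but his setting excludes vertices of zero curvature.

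For the lower bounds, \cite{HS19} glues together large patches that are given by drawings. We use instead a substitution that turns each vertex of curvature $\frac1{12}$ in a tessellation by triangles and squares into a hendecagon. On flat tilings this is the familiar device of centering a dodecagon at every vertex, which underlies Stampfli's inflation \cite{Sta86}.

The paper has three further sections. Section~\ref{sec:pre} lists the vertex patterns, Section~\ref{sec:upper} proves the upper bounds with their equality cases, and Section~\ref{sec:lower} constructs extremal graphs.

\section{Preliminaries}\label{sec:pre}

Let $G\in\NNG$. We write $\partial\sigma$ for the set of vertices of a face $\sigma$, and call a face \emph{small} if it is a triangle or a square. The \emph{pattern} of a vertex $x$ is the list $(d_1,\dots,d_N)$, $N=\deg(x)$, of the degrees of the faces at $x$ in nondecreasing order. Then
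\[
\Phi(x)=1-\sum_{i=1}^N\Big(\frac12-\frac1{d_i}\Big).
\]
Each summand is at least $\frac16$, so $N\leq6$. Solving $\Phi(x)\geq0$ for the largest entry $k=d_N$ gives the standard list in Table~\ref{tab:patterns}, cf. \cite{DM07,CC08}. The last column is obtained by solving $0<\Phi(x)<\frac1{132}$ for $k<132$.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Patterns & Range & $\Phi(x)$ & Bad for\\
\hline
$(3,3,k)$ & & $1/k+1/6$ & \\
$(3,4,k)$ & & $1/k+1/12$ & \\
$(3,5,k)$ & & $1/k+1/30$ & \\
$(3,6,k)$, $(4,4,k)$, $(3,3,3,k)$ & & $1/k$ & \\
$(3,7,k)$ & $k\leq42$ & $1/k-1/42$ & $32\leq k\leq41$\\
$(3,8,k)$ & $k\leq24$ & $1/k-1/24$ & $21\leq k\leq23$\\
$(3,9,k)$ & $k\leq18$ & $1/k-1/18$ & $k=16,17$\\
$(3,10,k)$ & $k\leq15$ & $1/k-1/15$ & $k=14$\\
$(3,11,k)$ & $k\leq13$ & $1/k-5/66$ & $k=13$\\
$(4,5,k)$ & $k\leq20$ & $1/k-1/20$ & $k=18,19$\\
$(4,6,k)$, $(3,3,4,k)$ & $k\leq12$ & $1/k-1/12$ & \\
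$(4,7,k)$ & $k\leq9$ & $1/k-3/28$ & $k=9$\\
$(5,5,k)$ & $k\leq10$ & $1/k-1/10$ & \\
$(5,6,k)$, $(3,3,5,k)$ & $k\leq7$ & $1/k-2/15$ & \\
$(3,4,4,k)$, $(3,3,3,3,k)$ & $k\leq6$ & $1/k-1/6$ & \\
\hline
\multicolumn{2}{|l|}{$(3,12,12)$, $(4,8,8)$, $(6,6,6)$, $(3,3,6,6)$,} & $0$ & \\
\multicolumn{2}{|l|}{$(4,4,4,4)$, $(3,3,3,4,4)$, $(3,3,3,3,3,3)$} & & \\
\hline
\end{tabular}
\medskip
\caption{All patterns with nonnegative curvature.}
\label{tab:patterns}
\end{table}

We read off three facts from the table.
\begin{enumerate}
\item[(P1)] A vertex on a face of degree $k\geq13$ has the pattern $(3,3,3,k)$, $(4,4,k)$, $(4,5,k)$, or $(3,j,k)$ with $j\leq11$. Here $j=11$ occurs only for $k=13$.
\item[(P2)] Every vertex on a face of degree $11$ or $13$ belongs to $T_G$.
\item[(P3)] If $D_G<132$, then a vertex of curvature $\frac1{132}$ has the pattern $(3,11,12)$, $(4,6,11)$ or $(3,3,4,11)$. So it lies on exactly one hendecagon.
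\end{enumerate}

\section{Upper bounds for the size of $T_G$}\label{sec:upper}

In this section, we derive the upper bounds from the following estimate.

\begin{theorem}\label{thm:est}
Let $G\in\NNG$ with $D_G<132$. Then
\[
\sharp T_G\leq132\,\Phi(G).
\]
If equality holds, then $T_G$ is the disjoint union of the vertex sets of the hendecagons of $G$.
\end{theorem}

Fix such a graph $G$. Only finitely many patterns occur in it, so $T_G$ is finite by \eqref{eq:total}. We give each vertex the \emph{charge} $\mu(x):=132\,\Phi(x)$.

\begin{definition}[\cite{HS19}]
A vertex $x$ is \emph{good} if $\mu(x)\geq1$, and \emph{bad} if $0<\mu(x)<1$.
\end{definition}

\noindent\textbf{The rule.} Each good vertex $y$ with $n\geq1$ bad neighbors sends the amount
\[
g(y):=\frac{\mu(y)-1}{n}
\]
to each of them.

\medskip
Let $\wt\mu\geq0$ be the resulting charge. The total charge of $T_G$ is unchanged, and $\wt\mu\geq1$ at every good vertex.

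\begin{lemma}\label{lem:gift}
Let $y$ be a good vertex with a bad neighbor.
\begin{enumerate}
\item[(a)] If $\deg(y)=3$, then $g(y)\geq\frac13(\mu(y)-1)$. If in addition $\Phi(y)\geq\frac1{30}$, then $g(y)>1$.
\item[(b)] If $y\in\partial\sigma$ and all other faces at $y$ are small, then $y$ sends charge only to its two neighbors along $\sigma$. Hence $g(y)\geq\frac12(\mu(y)-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $n\leq3$ and $\frac{132}{30}>4$. In (b), an edge at $y$ that is not on $\sigma$ lies on two small faces, and by Table~\ref{tab:patterns} no bad vertex does.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.15,every node/.style={font=\small}]
\draw (-1.7,0)--(1.7,0);
\draw (-0.7,0)--(0,1.21)--(0.7,0);
\fill (-0.7,0) circle (1.5pt) (0.7,0) circle (1.5pt) (0,1.21) circle (1.5pt);
\node[below] at (-0.7,0) {$x$};
\node[below] at (0.7,0) {$y$};
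\node[above] at (0,1.21) {$z$};
\node at (0,0.42) {$3$};
\node at (-0.9,0.65) {$b$};
\node at (0.9,0.65) {$j$};
\node at (0,-0.5) {$k$};
\begin{scope}[xshift=5cm]
\draw (-1.7,0)--(1.7,0);
\draw (-0.5,0)--(-0.81,0.95)--(0,1.54)--(0.81,0.95)--(0.5,0);
\fill (-0.5,0) circle (1.5pt) (0.5,0) circle (1.5pt) (-0.81,0.95) circle (1.5pt)
      (0.81,0.95) circle (1.5pt) (0,1.54) circle (1.5pt);
\node[below] at (-0.5,0) {$x$};
\node[below] at (0.5,0) {$y$};
\node[left] at (-0.81,1) {$x'$};
\node[right] at (0.81,1) {$y'$};
\node[above] at (0,1.54) {$z$};
\node at (0,0.7) {$5$};
\node at (-1.05,0.38) {$4$};
\node at (1.05,0.38) {$4$};
\node at (-0.58,1.48) {$c$};
\node at (0,-0.5) {$k$};
\end{scope}
\end{tikzpicture}
\caption{Notation for Case 1 (left) and Case 3 (right). Faces are labeled by their degrees.}
\label{fig:cases}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Call a set $B\subset T_G$ a \emph{block} if $\sum_{x\in B}\wt\mu(x)>\sharp B$. We shall cover the bad vertices by pairwise disjoint blocks. Let $x$ be a bad vertex.

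\medskip
\noindent\textbf{Case 1: $x$ has the pattern $(3,b,k)$.} Here $7\leq b\leq11$ and $13\leq k\leq41$. We claim that
\begin{equation}\label{eq:triangle}
\wt\mu(x)>1\ \text{ if }k\geq14,\qquad \wt\mu(x)>\tfrac13\ \text{ if }k=13.
\end{equation}
Let $xyz$ be the triangle at $x$, with the edge $xy$ on the $k$-gon, see Figure~\ref{fig:cases}. By (P1), $y$ has one of the following patterns, and we apply Lemma~\ref{lem:gift} to each.
\begin{itemize}
\item $(3,3,3,k)$. Then $g(y)\geq\frac12(\frac{132}{41}-1)>1$.
\item $(3,j,k)$ with $j\leq5$. Then $\Phi(y)>\frac1{30}$, so $g(y)>1$.
\item $(3,j,k)$ with $j\geq6$. Then $z$ lies on the triangle, the $b$-gon and the $j$-gon, which are distinct by (iii). A fourth face would make $\Phi(z)$ negative, so $\deg(z)=3$ and $\Phi(z)=\frac1b+\frac1j-\frac16$. If $k\geq14$, then $b,j\leq10$, so $\Phi(z)\geq\frac1{30}$ and $g(z)>1$. If $k=13$, then $b,j\leq11$, so $\mu(z)\geq2$ and $g(z)\geq\frac13$.
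\end{itemize}
This proves \eqref{eq:triangle}. For $k\geq14$ we take the block $\{x\}$. The value $k=13$ is completed in the next case.

\medskip
\noindent\textbf{Case 2: $x$ has the pattern $(3,11,13)$.} Let $\sigma$ be the $13$-gon at $x$. By (P1), of any two consecutive faces adjacent to $\sigma$ at least one is small. Since $13$ is odd, there are two consecutive ones that are both small. Let $v\in\partial\sigma$ be their common vertex. Its pattern is $(3,3,13)$, $(3,4,13)$, $(4,4,13)$ or $(3,3,3,13)$, so $\mu(v)\geq\frac{132}{13}>10$. By Lemma~\ref{lem:gift}(b), all of this charge stays on $v$ and its two neighbors along $\sigma$. By (P2), each of the other ten vertices of $\sigma$ is good or has the pattern $(3,11,13)$, and so ends with more than $\frac13$ by \eqref{eq:triangle}. As $10+\frac{10}3>13$, we can take the block $\partial\sigma$.

\medskip
\noindent\textbf{Case 3: $x$ has the pattern $(4,5,k)$, $k=18,19$.} Here $\mu(x)\geq\frac{132}{380}>\frac13$. Let $xyy'zx'$ be the pentagon at $x$, with the edge $xy$ on the $k$-gon, see Figure~\ref{fig:cases}. By (P1), $y$ has the pattern $(3,5,k)$ or $(4,5,k)$. In the first situation $g(y)>1$, and we take the block $\{x\}$.

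In the second, both $xx'$ and $yy'$ lie on squares. Since $\Phi(z)\geq0$ and $\frac15+\frac27<\frac12$, the faces across $zx'$ and $zy'$ cannot both have degree at least $7$. By the symmetry between $x$ and $y$, we may assume that the face across $zx'$ has degree $c\leq6$. If $\deg(x')=3$, then $\Phi(x')=\frac1c-\frac1{20}\geq\frac7{60}$ and $g(x')>4$. Otherwise $x'$ has the pattern $(3,3,4,5)$ or $(3,4,4,5)$, and $g(x')\geq\frac12(\frac{132}{30}-1)=\frac{17}{10}$. As $\frac23+\frac{17}{10}>2$, we can take the block $\{x,y\}$.

\medskip
\noindent\textbf{Case 4: $x$ has the pattern $(4,7,9)$.} Here $\mu(x)=\frac{11}{21}$. On the heptagon at $x$, let $B$ be the maximal run of consecutive vertices of this pattern that contains $x$, and put $m=\sharp B$. We show that $B$ is a block, i.e. that it receives more than $\frac{10m}{21}$. Along $B$, the faces adjacent to the heptagon are alternately squares and $9$-gons. Since $7$ is odd, $m\leq6$.

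If $m=6$, then the seventh vertex $w$ lies on two squares or on two $9$-gons. As $\Phi(w)\geq0$, its pattern is $(4,4,7)$, and $g(w)\geq\frac12(\frac{132}7-1)>6$.

If $m\leq5$, then the vertices just before and just after $B$ are distinct. Let $w$ be either of them. It lies on the heptagon and on a square or a $9$-gon, so its pattern is $(3,4,7)$, $(3,3,4,7)$, $(3,7,9)$, $(4,j,7)$ with $4\leq j\leq7$, or $(4,7,8)$. For all but the last of these, $\Phi(w)\geq\frac1{28}$, and Lemma~\ref{lem:gift} gives
\[
g(w)\geq\frac13\Big(\frac{132}{28}-1\Big)=\frac{26}{21}.
\]
For $(4,7,8)$, the vertex $w$ has only one bad neighbor, because no bad pattern contains $8$ together with $4$ or $7$. Then $g(w)=\frac{132}{56}-1=\frac{19}{14}>\frac{26}{21}$. So $B$ receives at least $\frac{52}{21}>\frac{10m}{21}$.

\medskip
The chosen blocks cover all bad vertices, and any two of them are equal or disjoint. Indeed, distinct $13$-gons are disjoint by (P1), and their bad vertices have the pattern $(3,11,13)$. Every other block consists of bad vertices of other patterns, and each of its members leads to that same block. The vertices of $T_G$ outside the blocks are good. Therefore
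\[
132\,\Phi(G)=\sum_{x\in T_G}\wt\mu(x)\geq\sharp T_G,
\]
and the inequality is strict if there is a bad vertex. So equality forces all vertices of $T_G$ to be good, and then $\mu=1$ on $T_G$. The last assertion now follows from (P2) and (P3).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:finite} (Upper bounds and equality)]
Let $G\in\NNG$ be infinite and not prism-like, so that $D_G\leq42$. Theorem~\ref{thm:est} and \eqref{eq:total} give $\sharp T_G\leq132\,\Phi(G)\leq132$. If $\sharp T_G=132$, then equality holds in Theorem~\ref{thm:est}, and $G$ has exactly $132/11=12$ hendecagons, which are disjoint. Conversely, $12$ disjoint hendecagons supply $132$ vertices of $T_G$ by (P2). For finite $G$ with $D_G<132$, the same argument applies with $\Phi(G)=2$.
\end{proof}

\section{Constructions of extremal planar graphs}\label{sec:lower}

In this section, we show that the bounds $132$ and $264$ are attained. Both examples come from the following substitution.

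\begin{lemma}\label{lem:subst}
Let $H$ be a planar graph with only small faces. Suppose that its curvature $\Phi_H$ equals $\frac1{12}$ at $n$ pairwise non-adjacent vertices and vanishes elsewhere. Then the same surface carries a graph $G\in\NNG$ with $D_G\leq12$ that has $n$ disjoint hendecagons.
\end{lemma}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={font=\small}]
\draw[dashed] (0,0)--(3.732,0)--(1.866,3.232)--cycle;
\draw[thick,fill=black!12] (1.866,0.5)--(2.366,1.366)--(1.366,1.366)--cycle;
\draw[thick] (1.866,0.5)--(1.866,-0.25);
\draw[thick] (2.366,1.366)--(3.016,1.741);
\draw[thick] (1.366,1.366)--(0.716,1.741);
\node[below left] at (0,0) {$u$};
\node at (0.9,0.5) {$\sigma_u$};
\begin{scope}[shift={(7.6,1.866)}]
\draw[dashed] (-1.866,-1.866) rectangle (1.866,1.866);
\draw[thick,fill=black!12] (-0.5,-0.5) rectangle (0.5,0.5);
\foreach \ang in {0,90,180,270}{
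  \draw[thick,fill=black!12,rotate=\ang] (-0.5,0.5)--(0,1.366)--(0.5,0.5)--cycle;
  \draw[thick,rotate=\ang] (0,1.366)--(0,2.116);
}
\node[below left] at (-1.866,-1.866) {$u$};
\node at (-1.15,-1.15) {$\sigma_u$};
\end{scope}
\end{tikzpicture}
\caption{The graph $G$ (solid) in a triangle and in a square of $H$ (dashed).}
\label{fig:subst}
\end{figure}

\begin{proof}
We draw $G$ as in Figure~\ref{fig:subst}. Cross each edge of $H$ at its midpoint by a short new edge. In each triangle of $H$, join the three new endpoints to form a triangle. In each square of $H$, draw a smaller parallel square, and join each of the four new endpoints to both ends of the side facing it.

Apart from the triangles and squares just drawn, $G$ has one face $\sigma_u$ around each vertex $u$ of $H$. Two faces $\sigma_u$ and $\sigma_{u'}$ meet only if $uu'$ is an edge of $H$, and then exactly in the new edge crossing it. Any other intersection of two faces lies inside one face of $H$, where it is a vertex or an edge. Hence $G$ is a tessellation.

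Suppose that $u$ lies on $t$ triangles and $q$ squares of $H$. The boundary of $\sigma_u$ consists of $t+q$ crossing edges, one further edge in each triangle, and two in each square. Since $\Phi_H(u)=1-\frac t6-\frac q4$, we get
\[
\deg(\sigma_u)=2t+3q=12\,(1-\Phi_H(u)).
\]
Thus the $n$ given vertices become disjoint hendecagons, and all other vertices become dodecagons. An endpoint of a crossing edge has the pattern $(3,11,12)$ or $(3,12,12)$, and a corner of a new square has the pattern $(3,3,4,11)$ or $(3,3,4,12)$. So $G\in\NNG$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:finite} (Lower bounds)]
Take a square, attach a square to each of its sides, and fill the four gaps with triangles. This is a square cupola without its base, a disk with $12$ vertices bounded by an $8$-cycle. Attach to this cycle a half-infinite tube made of rings of eight squares. We obtain a tessellation of $\R^2$ in which the $12$ vertices of the cupola have the pattern $(3,4,4,4)$, of curvature $\frac1{12}$, and all others have the pattern $(4,4,4,4)$.

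Using the midpoints of the edges, divide each square into four squares and each triangle into four triangles. The new vertices have the pattern $(4,4,4,4)$ or $(3,3,3,4,4)$, of curvature zero. The old vertices keep their patterns and are no longer adjacent. Lemma~\ref{lem:subst} now yields an infinite graph $G\in\NNG$ with $D_G\leq12$ and $12$ disjoint hendecagons, so that $\sharp T_G=132$.

For the sphere, start from the rhombicuboctahedron, whose $24$ vertices all have the pattern $(3,4,4,4)$. The same subdivision and substitution yield a finite graph $G\in\NNG$ with $D_G\leq12$ and $24$ disjoint hendecagons, so that $\sharp T_G=264$.
\end{proof}

\end{document}
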